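\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title{Generalized cluster complexes and polytopal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin and Reading asked whether the generalized cluster complex $\Delta^m(W)$ of a finite Coxeter group of rank $n$ is the $(n-1)$-skeleton of a polytopal manifold of dimension $n+m-2$.
We show that, for irreducible $W$, the answer is yes exactly when $m=1$, $n=1$ or $m=n=2$.
One ingredient is a van Kampen--Flores theorem, with a single proof for all types: when $m\ge2$, the complex embeds in no manifold of dimension less than $2n-2$.
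We also show that when $m\ge2$ and $n\ge10$, the complex is not the $(n-1)$-skeleton of a polytopal manifold of any dimension.
\end{abstract}

\maketitle

\section{Introduction}
The cluster complex of a finite root system was introduced by Fomin and Zelevinsky~\cite{FZ}.
It is a simplicial sphere, and Chapoton, Fomin and Zelevinsky~\cite{CFZ} realized it as the boundary of a convex polytope.
Fomin and Reading~\cite{FR} placed it in a family of \emph{generalized cluster complexes} $\Delta^m(W)$, one for each finite Coxeter group $W$ and each integer $m\ge1$, with $m=1$ giving the original complex.
When $W$ is a symmetric group, the facets of $\Delta^m(W)$ are the dissections of a convex polygon into $(m+2)$-gons.
The face numbers of these complexes are studied in \cite{DJV,FR,Tzanaki}, and their shellability and homotopy type in \cite{AT,STW}.

If $W$ has rank $n$, then $\Delta^m(W)$ has dimension $n-1$ and each face of codimension one lies in $m+1$ facets.
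So for $m\ge2$ and $n\ge2$ it is not a manifold.
Near a face of codimension one, however, it looks like the $(n-1)$-skeleton of an $(n+m-2)$-manifold, because $m+1$ points are the vertices of a simplicial $(m-1)$-sphere.
In small examples there is such a manifold: $\Delta^2(A_2)$ is the $1$-skeleton of a decomposition of the projective plane into polygons.
Fomin and Reading asked whether $\Delta^m(W)$ is in general the $(n-1)$-skeleton of a polytopal manifold of dimension $n+m-2$.
(See \cite{AIM} and \cite[Section~5.2]{Armstrong}.)
Such a manifold would replace, for $m\ge2$, the polytope of~\cite{CFZ}.

We determine all irreducible cases in which the manifold exists.
A \emph{polytopal manifold} is a closed manifold decomposed into cells, each combinatorially a convex polytope, such that in the link of every nonempty cell, any two cells meet in a common face.
Cells of the manifold itself may meet in several faces, as they do in the example just mentioned.
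The precise definition is in Section~\ref{main sec}.

\begin{theorem}\label{main}
Let $W$ be a finite irreducible Coxeter group of rank $n$, and let $m\ge1$.
Then $\Delta^m(W)$ is the $(n-1)$-skeleton of a polytopal manifold of dimension $n+m-2$ if and only if $m=1$, or $n=1$, or $m=n=2$.
\end{theorem}

For $2\le m<n$, the obstruction does not depend on how the manifold is divided into cells.
The complex simply does not fit in a manifold of the required dimension.

\begin{theorem}\label{embed}
Let $W$ be a finite irreducible Coxeter group of rank $n\ge2$, and let $m\ge2$.
Then $\Delta^m(W)$ has no topological embedding in $\RR^{2n-2}$, and no topological embedding in a manifold of dimension less than $2n-2$.
\end{theorem}

Both bounds are sharp.
We prove Theorem~\ref{embed} in Section~\ref{embed sec}, by using a chain of parabolic subgroups to map a join of finite sets into $\Delta^m(W)$ so that disjoint faces have disjoint images.
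Tancer and Vorwerk~\cite{TV} used maps with this property to prove non-embeddability results for geometric lattices and buildings.
Our construction of the map rests on Tzanaki's description~\cite{Tzanaki} of the faces of $\Delta^m(W)$ and on a convexity theorem of Brady and Watt~\cite{BW}.

In Section~\ref{main sec}, we find a second obstruction, which applies whenever $m\ge3$ and is visible in a parabolic subgroup of rank two.
The two obstructions together prove Theorem~\ref{main}.

Section~\ref{weak sec} concerns two ways to relax the question.
In rank at least three, the answer is unchanged if the condition on links is dropped.
In rank at least ten, it is unchanged even if the dimension of the manifold is also left free.

\section{Proof of the embedding theorem}\label{embed sec}
We begin by stating the known results on $\Delta^m(W)$ that we use.
Let $(W,S)$ be a finite irreducible Coxeter system of rank $n$, with simple roots $\alpha_1,\ldots,\alpha_n$, corresponding simple reflections $s_1,\ldots,s_n$, and positive roots $\Phi^+$.
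The \emph{support} of a root is the set of indices $i$ such that $\alpha_i$ occurs in its expansion in simple roots.
The reflection in a root $\beta$ is written $t_\beta$.

The vertices of $\Delta=\Delta^m(W)$ are the negative simple roots $-\alpha_i$ and the colored roots $\beta^k$, where $\beta\in\Phi^+$ and the color $k$ lies in $\set{1,\ldots,m}$.
Each vertex inherits a support and a reflection from its underlying root.
The following properties are established in \cite[Section~3]{FR}.

\begin{theorem}[Fomin and Reading]\label{FR thm}
\quad
\begin{enumerate}
\item[(i)] The complex $\Delta$ is pure of dimension $n-1$, and it is flag: a set of pairwise adjacent vertices is a face.
\item[(ii)] The neighbors of $-\alpha_i$ are the vertices whose support does not contain $i$.
\item[(iii)] For $J\subseteq S$, the link of the face $\set{-\alpha_i:s_i\notin J}$ is $\Delta^m(W_J)$, where $W_J$ is the subgroup generated by $J$.
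\end{enumerate}
\end{theorem}

Let $\ell_T(w)$ be the least number of reflections whose product is $w$.
This length is invariant under conjugation.
Write $u\le v$ when $\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$.
Split $S$ into two sets $S_+$ and $S_-$, each consisting of commuting reflections, and let $c$ be the Coxeter element $\prod_{s\in S_+}s\prod_{s\in S_-}s$.
Then $\ell_T(c)=n$.

We give $\Phi^+$ the total order associated to $c$ by Steinberg, as in~\cite{BW}.
Its definition will matter only in rank two.
Order the vertices of $\Delta$ by listing the negative simple roots for $S_-$, then the roots of color $1$ in Steinberg's order, then those of color $2$, and so on, ending with the negative simple roots for $S_+$.
If $\sigma$ is a set of vertices, or a set of positive roots, let $w(\sigma)$ be the product of the corresponding reflections in decreasing order.
The next result is the main theorem of~\cite{Tzanaki}.

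\begin{theorem}[Tzanaki]\label{Tz thm}
A set $\sigma$ of vertices is a face of $\Delta$ if and only if $w(\sigma)\le c$ and $\ell_T(w(\sigma))=|\sigma|$, or equivalently, $\ell_T(c\,w(\sigma)^{-1})=n-|\sigma|$.
\end{theorem}

For $u\le c$, define
\[X(u)=\set{\pi\subseteq\Phi^+\,:\,\ell_T(u\,w(\pi)^{-1})=\ell_T(u)-|\pi|}.\]
This is a simplicial complex whose vertices are the positive roots $\beta$ with $t_\beta\le u$.
Its geometry is described in \cite[Section~7]{BW}.

\begin{theorem}[Brady and Watt]\label{BW thm}
The cones spanned by the faces of $X(u)$ form a simplicial fan.
The union of this fan is the convex cone spanned by the vertices of~$X(u)$.
\end{theorem}

We now partition the vertices of $\Delta$ into classes $V_{i,k}$, for $1\le i\le n$ and $0\le k\le m$.
Set $V_{i,0}=\set{-\alpha_i}$.
For $k\ge1$, let $V_{i,k}$ consist of the roots of color $k$ whose support has largest element $i$.
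Let $U_i$ be the set of vertices with support in $\set{1,\ldots,i}$.

\begin{lemma}\label{local}
Let $\tau\subseteq U_{i-1}$ be a face of $\Delta$, possibly empty, and let $0\le k\le m$.
Then the complex
\[A_\tau=\set{\rho\subseteq V_{i,k}\,:\,\rho\cup\tau\in\Delta}\]
has at least one vertex and is contractible.
\end{lemma}
\begin{proof}
If $k=0$, then $A_\tau$ is a point by Theorem~\ref{FR thm}(i) and (ii).
Suppose $k\ge1$.
Let $\pi_0$ be the set of positive roots occurring in $\tau$ with color $k$.
Let $\eta$ be obtained from $\tau$ by deleting the vertices of color $k$ and adjoining $-\alpha_{i+1},\ldots,-\alpha_n$.
These negative roots can be adjoined to any face contained in $U_i$, so $\eta$ is a face.

Write $w(\eta)=xy$, where $x$ comes from the vertices listed after the roots of color $k$, and $y$ from those listed before them.
Set $u=x^{-1}cy^{-1}$.
This element is conjugate to $c\,w(\eta)^{-1}$, so $\ell_T(u)=n-|\eta|$.
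Since $u^{-1}c=(u^{-1}xu)y$ is a product of $|\eta|$ reflections, we have $u\le c$.
For $\pi\subseteq\Phi^+$, let $\pi^k$ be the copy of $\pi$ in color $k$.
Then $w(\eta\cup\pi^k)=x\,w(\pi)\,y$, so $c\,w(\eta\cup\pi^k)^{-1}$ is conjugate to $u\,w(\pi)^{-1}$.
By Theorem~\ref{Tz thm},
\begin{equation}\label{one color}
\eta\cup\pi^k\in\Delta\quad\text{if and only if}\quad\pi\in X(u).
\end{equation}
In particular $\pi_0\in X(u)$, and every vertex of $X(u)$ has support in $\set{1,\ldots,i}$.

Let $\lambda$ be the linear functional giving the coefficient of $\alpha_i$.
It is nonnegative on the vertices of $X(u)$ and vanishes on $\pi_0$.
By~\eqref{one color}, we can identify $A_\tau$ with the subcomplex of the link of $\pi_0$ in $X(u)$ induced on the vertices where $\lambda>0$.

Some vertex of $X(u)$ has $\lambda>0$.
Otherwise $u$, being a product of reflections below it, would lie in the subgroup generated by $S\setminus\set{s_i}$.
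The elements $x$ and $y$ lie in that subgroup, but $c=xuy$ does not.

Project the convex cone of Theorem~\ref{BW thm} along the span of $\pi_0$, and call the image $C$.
Then $C$ is convex, the link of $\pi_0$ projects to a simplicial fan with union $C$, and $\lambda$ descends to $C$.
Thus the part of the link where $\lambda>0$ is homeomorphic to the nonempty convex set $C\cap\set{\lambda=1}$.
This part is the complement of the subcomplex induced on the vertices where $\lambda=0$.
It therefore deformation retracts onto the subcomplex induced on the other vertices, which is $A_\tau$.
\end{proof}

Let $K$ be the join of the $n$ discrete sets $\set{(i,0),\ldots,(i,m)}$.
A face $f$ of $K$ is a set of pairs $(i,k)$ with distinct first entries.
Write $\Delta_f$ for the subcomplex of $\Delta$ induced on the union of the classes $V_{i,k}$ with $(i,k)\in f$.

\begin{proposition}\label{carrier}
There is a continuous map $\varphi:K\to\Delta$ taking each nonempty face $f$ into $\Delta_f$.
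In particular, disjoint faces of $K$ have disjoint images.
\end{proposition}
\begin{proof}
We first show that $\Delta_f$ is contractible.
Choose $(i,k)\in f$ with $i$ largest, and let $B=\Delta_{f\setminus\set{(i,k)}}$.
All vertices of $B$ lie in $U_{i-1}$, and $\Delta_f$ is the union of the joins $\tau*A_\tau$ over the faces $\tau$ of $B$.
Start with $A_\emptyset$ and add these joins in order of increasing $|\tau|$.
The join $\tau*A_\tau$ is attached along $(\partial\tau)*A_\tau$.
Both are contractible by Lemma~\ref{local}, so the homotopy type never changes.
Since $A_\emptyset$ is contractible, so is $\Delta_f$.

Now send each vertex of $K$ to a vertex in the corresponding class, and extend over the faces in order of dimension.
When we reach $f$, its boundary has already been mapped into the contractible complex $\Delta_f$, so the extension exists.
Disjoint faces $f$ and $g$ involve different classes, so $\Delta_f$ and $\Delta_g$ are disjoint.
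\end{proof}

The rest of the argument is the classical deduction of the van Kampen--Flores theorem from the Borsuk--Ulam theorem.
(See \cite[Chapter~5]{Matousek}.)

\begin{proof}[Proof of Theorem~\ref{embed}]
The \emph{deleted join} of a simplicial complex $K'$ consists of the points $tx\oplus(1-t)y$ of $K'*K'$ such that $x$ and $y$ lie in disjoint faces.
Exchanging the two copies of $K'$ gives an involution, and the construction commutes with joins.
The deleted join of three points is a hexagon, and that of one point is $S^0$, in both cases with the antipodal involution.
If $\psi:K'\to\RR^d$ is continuous and takes disjoint faces to disjoint sets, then
\[tx\oplus(1-t)y\ \longmapsto\ \bigl(1-2t,\ t\psi(x)-(1-t)\psi(y)\bigr)\]
is an odd map from the deleted join to $\RR^{d+1}\setminus\set{0}$.
When the deleted join is an antipodal $e$-sphere, the Borsuk--Ulam theorem gives $d\ge e$.

Since $m\ge2$, we may take $K'\subseteq K$ to be a join of $n$ three-point sets, so that $e=2n-1$.
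Composing $\varphi$ with an embedding of $\Delta$ in $\RR^d$ shows that $d\ge2n-1$.

Next take $K'$ to be the join of the single point $(n,0)$ with three points from each of the first $n-1$ factors of $K$, so that $e=2n-2$.
Then $\varphi(K')$ lies in the subcomplex induced on $U_{n-1}\cup\set{-\alpha_n}$, which is a cone with apex $-\alpha_n$.
If $\Delta$ embeds in a $d$-manifold, then shrinking this cone toward its apex puts it inside a coordinate chart.
So the cone embeds in $\RR^d$, and $d\ge2n-2$.
\end{proof}

\begin{remark}
Neither bound can be improved.
Every finite $(n-1)$-complex embeds in $\RR^{2n-1}$.
A generic linear map of the complex to $\RR^{2n-2}$ is injective on the star of each vertex, and pulling back a small neighborhood along this map gives a $(2n-2)$-manifold containing the complex.
\end{remark}

\section{Proof of the main theorem}\label{main sec}

\subsection*{Polytopal manifolds}
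By a \emph{polytopal complex} we mean a finite regular CW-complex in which each closed cell has the face lattice of a convex polytope.
For a nonempty cell $F$, the cells $P$ properly containing $F$ form the face poset of another polytopal complex, the \emph{link} of $F$.
Its cells are the quotient polytopes $P/F$.
The link of the empty cell is the complex itself.

A \emph{weak polytopal manifold} is a polytopal complex whose underlying space is a closed topological manifold.
Such a complex is pure, say of dimension $d$, and each $(d-1)$-cell lies in two $d$-cells.
The link of a nonempty cell $F$ has the homology of a sphere of dimension $d-\dim F-1$.
(Apply \cite[Section~63]{Munkres} to the barycentric subdivision.)
A \emph{polytopal manifold} is a weak polytopal manifold such that, in the link of each nonempty cell, the intersection of any two closed cells is a face of both, possibly empty.

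\begin{lemma}\label{simplex}
Let $m\ge2$.
If the link of a nonempty cell in a polytopal manifold has dimension $m-1$ and has $m+1$ vertices, then it is the boundary of an $m$-simplex.
\end{lemma}
\begin{proof}
By the intersection condition, a cell of the link whose vertices all lie in a second cell is a face of the second cell.
So an $(m-1)$-cell with $m+1$ vertices would be the only $(m-1)$-cell.
This is impossible, since each $(m-2)$-cell lies in two.
Hence each $(m-1)$-cell is a simplex, determined by its vertices.
One such simplex and its $m$ neighbors account for all $m$-element sets of vertices.
\end{proof}

\subsection*{Rank two}
For $a\ge3$, let $G(a,m)$ be the graph on $\ZZ/(am+2)$ in which the neighbors of $v$ are
\begin{equation}\label{nbrs}
v+1,\quad v+1+a,\quad\ldots,\quad v+1+ma.
\end{equation}
This graph is $\Delta^m(I_2(a))$.
Indeed, if $c=s_1s_2$, then Steinberg's order lists the reflections as $s_1,cs_1,\ldots,c^{a-1}s_1$.
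Number the vertices of $\Delta$ as $0,1,\ldots,am+1$, in the order of Section~\ref{embed sec}.
Then vertex $p$ has reflection $c^{p-1}s_1$.
By Theorem~\ref{Tz thm}, two vertices $p<q$ are adjacent exactly when $c^{q-p}=c$, that is, when $q-p\equiv1\pmod a$.

By Theorem~\ref{FR thm}(i), the graph has no triangles.
When $m=3$, multiplication by $3$ identifies it with the graph on $\ZZ/(3a+2)$ in which the neighbors of $v$ are
\begin{equation}\label{one three}
v-3,\quad v-1,\quad v+1,\quad v+3.
\end{equation}

\begin{proposition}\label{rank two}
Let $a\ge3$ and $m\ge3$.
There is no polytopal complex with $1$-skeleton $G(a,m)$ in which every vertex link is the boundary of an $m$-simplex.
\end{proposition}
\begin{proof}
Suppose there is such a complex.
Then any $r\le m$ edges at a vertex span a unique $r$-cell.
In particular, each $m$-cell $P$ is a simple polytope, and at each of its vertices it omits exactly one edge of $G(a,m)$.
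We will use the following observation repeatedly.

\smallskip
\noindent$(*)$\ \emph{Two vertices of $P$ are joined by at most two paths of length two in $P$.
If there are two such paths, then they bound a $2$-face.}
\smallskip

\noindent
To see this, note that each such path spans a $2$-face of $P$.
The two vertices are nonadjacent, and distinct $2$-faces of a polytope share at most an edge.
So all of the paths lie on one polygon.

Suppose first that $m\ge4$.
Use the labeling~\eqref{nbrs}, and let $P$ be the $m$-cell at $0$ omitting the edge from $0$ to $1$.
Let $p$ be the number of vertices of $P$.
We count the pairs $(u,v)$ such that $u,v,u+a$ is a path in $P$.
By $(*)$, there are at most $2p$.
On the other hand, the list~\eqref{nbrs} contains $m$ consecutive pairs.
Omitting one neighbor destroys at most two of them, and omitting the first neighbor destroys only one.
So there are at least $(m-2)p+1>2p$ pairs, a contradiction.

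Now suppose that $m=3$, and use the labeling~\eqref{one three}.
Each vertex lies in four $3$-cells, and each path of length two lies in two.
The vertices $v-1$ and $v+1$ are joined by three paths, through $v-2$, $v$ and $v+2$.
Only four $3$-cells contain $v-1$, so two of these paths lie in a common $3$-cell.
By $(*)$, they bound a $2$-cell.

Suppose that for every $v$, the paths through $v-2$ and $v+2$ bound a $2$-cell.
Then two of the three $2$-cells on the edge $\set{v,v+1}$ are the squares
\[(v,\,v+1,\,v+4,\,v+3)\quad\text{and}\quad(v-3,\,v-2,\,v+1,\,v).\]
The third must contain the path $v-1,v,v+1,v+2$.
As this holds for every $v$, a single $2$-cell contains all of the vertices.
That is impossible, because a $3$-cell containing it would have a further vertex.

It follows that some $2$-cell is a square on four consecutive vertices.
After a translation, this square is $Q=(1,2,3,4)$.
If a $3$-cell contains a vertex of $Q$ but does not contain $Q$, then at that vertex it contains exactly one of the two edges of $Q$, and it contains both of the other edges.

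Let $R$ be the $2$-cell spanned by the path $1,0,3$.
By $(*)$, neither of the two $3$-cells containing $R$ contains $Q$.
So the neighbors of $1$ in these two cells are $\set{-2,0,2}$ and $\set{-2,0,4}$.
Consequently $R$ contains the path $-2,1,0,3$.
Let $P$ be the first of the two cells.
Looking in turn at the vertices $2$, $3$ and $4$, we find that $P$ contains $\set{2,5}$ but not $\set{2,3}$, that it contains $\set{3,4}$, and that it contains $\set{4,5}$.
Thus the hexagon
\[H=(0,1,2,5,4,3)\]
is a cycle in the $2$-sphere $\partial P$.
Since $3a+2\ge11$, none of $-1,\ldots,-5$ lies on $H$.
Call the side of $H$ containing the interior of $R$ the outside.

The vertex $-2$ is outside, as it lies on $R$.
Let $z\in\set{-1,-3}$ be the third neighbor of $0$ in $P$, and let $z'$ be the other element of $\set{-1,-3}$.
Because $R$ contains both edges of $H$ at $0$, the vertex $z$ is inside.
Hence $\set{z,-2}$ is the edge omitted by $P$, both at $z$ and at $-2$.
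Therefore $P$ joins $z$ to $-4$, and it joins $-2$ to $z'$ and to $-5$.
So $-4$ is inside, while $z'$ and $-5$ are outside.
But then $P$ omits two edges at $-4$, a contradiction.
\end{proof}

\subsection*{Arbitrary rank}
Suppose that $n\ge2$ and that $\Delta^m(W)$ is the $(n-1)$-skeleton of a weak polytopal manifold $M$ of dimension $n+m-2$.
Choose an edge $J$ of the Coxeter diagram, with label $a\ge3$.
Let $L$ be the link in $M$ of the face $\set{-\alpha_i:s_i\notin J}$, which has dimension $n-3$.
Then $L$ is a pure polytopal complex of dimension $m$.
By Theorem~\ref{FR thm}(iii), its $1$-skeleton is $G(a,m)$.
The link of a vertex in $L$ is the link of a nonempty cell of $M$, and it has dimension $m-1$ and $m+1$ vertices.

\begin{proof}[Proof of Theorem~\ref{main}]
If $m=1$, then $\Delta^m(W)$ is itself a simplicial $(n-1)$-sphere \cite{BW,FZ}.
If $n=1$, then it is the vertex set of the boundary of an $m$-simplex.
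If $m=n=2$, then it is $G(a,2)$, a cycle of length $2a+2$ together with its $a+1$ diameters.
The $a+1$ squares $(v,\,v+1,\,v+a+2,\,v+a+1)$ form a M\"obius band bounded by the cycle.
Attaching a $(2a+2)$-gon gives a projective plane in which every vertex link is the boundary of a triangle.

In all remaining cases, $m\ge2$ and $n\ge2$.
Suppose the manifold exists.
If $m=2$ and $n\ge3$, then its dimension is $n<2n-2$, contrary to Theorem~\ref{embed}.
If $m\ge3$, then by Lemma~\ref{simplex} every vertex link of $L$ is the boundary of an $m$-simplex, contrary to Proposition~\ref{rank two}.
\end{proof}

\begin{remark}
Irreducibility is needed in Theorem~\ref{main}.
The complex $\Delta^3(A_1\times A_1)$ is the graph $K_{4,4}$.
This is the $1$-skeleton of the polytopal $3$-manifold obtained by identifying antipodal points on the boundary of the $4$-cube.
\end{remark}

\section{Weak polytopal manifolds}\label{weak sec}
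One might hope to recover a positive answer by gluing polytopes more freely, or by changing the dimension of the manifold.
We consider each possibility in turn.
Both arguments use a theorem of Blind and Blind~\cite{BB}: a $d$-polytope with no triangular $2$-face has at least $2^d$ vertices.

\begin{lemma}\label{eleven}
If the graph of a $3$-polytope is a subgraph of $G(3,3)$, then the polytope is simple and has ten vertices.
\end{lemma}
\begin{proof}
We use the labeling~\eqref{one three} on $\ZZ/11$.
The cyclic gaps in an independent set are never $1$ or $3$, and one of them is odd.
Five gaps would sum to at least $13$, so an independent set has at most four elements.
Hence a bipartite subgraph has at most eight vertices.

Let the polytope have $v$ vertices and $e$ edges.
It has no triangles, so Euler's formula gives $3v/2\le e\le2v-4$.
If it is bipartite, then $v=8$ and all faces are quadrilaterals.
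The steps $\pm1,\pm3$ around a quadrilateral sum to an even multiple of $11$, and thus to zero.
So the vertex labels lift to integers in such a way that adjacent vertices differ by $1$ or $3$.
The smallest vertex then has at most two neighbors, which is impossible.

So there are at least two odd faces, and Euler's formula gives $e\le2v-5$.
Either $(v,e)=(10,15)$, as desired, or $(v,e)=(11,17)$ and the faces are two pentagons and six quadrilaterals.
Consider the second case.
If the pentagons share a vertex, then deleting it leaves a bipartite graph on ten vertices, which is impossible.
If they are disjoint, then the remaining vertex $x$ has two neighbors $y,y'$ on one pentagon, and these are nonadjacent.
The path $y,x,y'$ and an arc of that pentagon bound a disk lying between the two pentagons, with no vertex in its interior.
The vertex of the arc next to $y$ is not adjacent to $x$, and it lies on no diagonal of the pentagon.
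It therefore has degree two, which is again impossible.
\end{proof}

\begin{theorem}\label{weak}
If $W$ is irreducible of rank $n\ge3$ and $m\ge2$, then $\Delta^m(W)$ is not the $(n-1)$-skeleton of a weak polytopal manifold of dimension $n+m-2$.
\end{theorem}
\begin{proof}
The case $m=2$ follows from Theorem~\ref{embed}.
Otherwise, suppose the manifold exists.
The diagram of $W$ has an edge labeled $3$, so we can form $L$ as in Section~\ref{main sec} with $a=3$.
An $m$-cell of $L$ has no triangles, so $2^m\le3m+2$ by~\cite{BB}.
This forces $m=3$.

By Lemma~\ref{eleven}, all $2$-cells in a vertex link of $L$ are triangles.
The link has four vertices and Euler characteristic $2$, and each of its edges lies in two triangles.
So it has four triangles.
Thus $L$ has $44$ incidences between vertices and $3$-cells.
This is impossible, since each $3$-cell has ten vertices.
\end{proof}

To allow other dimensions, we use Khovanskii's extension~\cite{Kh} of an inequality of Nikulin.
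A $D$-polytope is \emph{simple at edges} if each edge lies in exactly $D-1$ facets.
For such a polytope with $D\ge6$, the inequality says that the average number of $2$-faces of a $3$-face is at most
\begin{equation}\label{Kh bound}
(D-2)\,\frac{\binom{\lfloor D/2\rfloor}{2}+\binom{\lceil D/2\rceil}{2}}{\binom{\lfloor D/2\rfloor}{3}+\binom{\lceil D/2\rceil}{3}}\,=\,6+\frac{6}{\lceil D/2\rceil-2}.
\end{equation}

\begin{theorem}\label{any dim}
If $W$ is irreducible of rank $n\ge10$ and $m\ge2$, then $\Delta^m(W)$ is not the $(n-1)$-skeleton of a weak polytopal manifold of any dimension.
\end{theorem}
\begin{proof}
By Theorem~\ref{embed}, such a manifold has dimension at least $2n-2$, so it has a cell $P$ of dimension $n+1$.
The $(n-1)$-faces of $P$ are simplices, so the dual polytope $P^*$ is simple at edges.

Each $3$-face of $P^*$ is dual to a quotient $P/F$ with $\dim F=n-3$.
The graph of $P/F$ lies in the link of $F$ in $\Delta^m(W)$, so it has no triangles by Theorem~\ref{FR thm}(i).
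Hence $P/F$ has at least eight vertices, and every $3$-face of $P^*$ has at least eight $2$-faces.
But for $D=n+1\ge11$, the bound~\eqref{Kh bound} is at most $15/2$.
\end{proof}

We do not know whether Theorem~\ref{any dim} holds in all ranks $n\ge3$.

\begin{thebibliography}{99}

\bibitem{AIM}
D.~Armstrong,
\emph{Braid groups, clusters, and free probability: an outline from the AIM workshop, January 2005},
American Institute of Mathematics.

\bibitem{Armstrong}
D.~Armstrong,
\emph{Generalized noncrossing partitions and combinatorics of Coxeter groups},
Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

\bibitem{AT}
C.~A. Athanasiadis and E.~Tzanaki,
\emph{Shellability and higher Cohen--Macaulay connectivity of generalized cluster complexes},
Israel J. Math. \textbf{167} (2008), 177--191.

\bibitem{BB}
G.~Blind and R.~Blind,
\emph{Convex polytopes without triangular faces},
Israel J. Math. \textbf{71} (1990), 129--134.

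\bibitem{BW}
T.~Brady and C.~Watt,
\emph{Non-crossing partition lattices in finite real reflection groups},
Trans. Amer. Math. Soc. \textbf{360} (2008), 1983--2005.

\bibitem{CFZ}
F.~Chapoton, S.~Fomin and A.~Zelevinsky,
\emph{Polytopal realizations of generalized associahedra},
Canad. Math. Bull. \textbf{45} (2002), 537--566.

\bibitem{DJV}
T.~Douvropoulos and M.~Josuat-Verg\`es,
\emph{The generalized cluster complex: refined enumeration of faces and related parking spaces},
SIGMA \textbf{19} (2023), 069.

\bibitem{FR}
S.~Fomin and N.~Reading,
\emph{Generalized cluster complexes and Coxeter combinatorics},
Int. Math. Res. Not. (2005), no.~44, 2709--2757.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky,
\emph{$Y$-systems and generalized associahedra},
Ann. of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem{Kh}
A.~G. Khovanskii,
\emph{Hyperplane sections of polyhedra, toroidal manifolds, and discrete groups in Lobachevskii space},
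Funct. Anal. Appl. \textbf{20} (1986), 41--50.

\bibitem{Matousek}
J.~Matou\v{s}ek,
\emph{Using the Borsuk--Ulam theorem},
Springer, 2003.

\bibitem{Munkres}
J.~R. Munkres,
\emph{Elements of algebraic topology},
Addison-Wesley, 1984.

\bibitem{STW}
C.~Stump, H.~Thomas and N.~Williams,
\emph{Cataland: Why the Fuss?},
arXiv:1503.00710.

\bibitem{TV}
M.~Tancer and K.~Vorwerk,
\emph{Non-embeddability of geometric lattices and buildings},
Discrete Comput. Geom. \textbf{51} (2014), 779--801.

\bibitem{Tzanaki}
E.~Tzanaki,
\emph{Faces of generalized cluster complexes and noncrossing partitions},
SIAM J. Discrete Math. \textbf{22} (2008), 15--30.

\end{thebibliography}

\end{document}
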